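\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{rmk}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[$p$-Navier-Stokes equations down to the critical exponent]{Weak solutions of the $p$-Navier-Stokes equations down to the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $p$-Navier-Stokes equations with $p$-Laplacian viscosity have global weak solutions in $\R^d$ for all data of finite energy whenever $p\ge\sqrt d$. Existence was previously known for $p\ge d$. For $\gamma$-Laplacian viscosity, with the full or the symmetric gradient, we obtain existence in every open set when $\gamma$ exceeds the scaling-critical exponent $d(p+1)/(d+p)$. In the larger range $\gamma>dp/(d+p)$, which contains $\gamma=p$ for all $p>1$ and $d\ge2$, we construct solutions for which the viscous law holds wherever the velocity is nonzero. The proofs use a time-shift estimate for the velocity gradient and a truncation which is the derivative of a Littlewood-Paley functional.
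\end{abstract}

\maketitle

\section{Introduction}

The Benamou-Brenier formula \cite{bb00} expresses Wasserstein distances through a least action principle. By imposing incompressibility on the action for the Wasserstein-$p$ distance, Li and Liu \cite{ll} derived the $p$-Euler equations, in which the momentum is a power of the velocity. Their viscous counterparts, in an open set $\Omega\subset\R^d$, are the $p$-Navier-Stokes ($p$-NS) equations
\begin{gather}\label{eq:pNS}
\left\{
\begin{split}
&\partial_tv_p+v\cdot\nabla v_p=-\nabla\pi+\nu\dv\big(|Dv|^{\gamma-2}Dv\big),\\
&v_p=|v|^{p-2}v,\qquad \nabla\cdot v=0,\\
&v|_{\partial\Omega}=0,\qquad v(\cdot,0)=v_0 .
\end{split}\right.
\end{gather}
Here $\nu>0$ and $p,\gamma\in(1,\infty)$. In \cite{ll}, $Dv=\nabla v$; we also allow $Dv=\frac12(\nabla v+\nabla v^T)$. With $1/p+1/q=1$, smooth solutions dissipate the Hamiltonian:
\[
H(v)=\frac1q\int_\Omega|v|^pdx,\qquad \frac{d}{dt}H(v)=-\nu\int_\Omega|Dv|^\gamma dx.
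\]

The main theorem of \cite{ll} gives global weak solutions in $\R^d$ for $\gamma=p\ge d\ge2$. Liu and Zhang \cite{lz} gave another proof by time discretization. Feng, Li, Liu and Xu \cite{fllx} treated the symmetric gradient in smooth bounded domains, again for $\gamma=p\ge d$, and supplied a chain rule which had not been justified in \cite{ll}. To our knowledge, no existence theorem for $p\ne2$ and $\gamma=p<d$ is available. In \cite{ll,fllx} the viscous term is identified by testing the limit equation with its own solution. The energy bounds justify this only when $\gamma\ge1+\gamma_0$, that is, $p(p-1)\ge d$ if $\gamma=p$. Here and below,
\[
\gamma_0=\frac{dp}{d+p},\qquad \gamma_c=\frac{d(p+1)}{d+p}.
\]
Above $\gamma_0$, the space $W^{1,\gamma}$ embeds compactly in $L^p_{loc}$. At $\gamma_c$, the norm $\|\nabla v\|_\gamma$ is invariant under the scaling of \eqref{eq:pNS} found in \cite{ll}.

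For $p=2$, \eqref{eq:pNS} describes a power-law fluid and much more is known. M\'alek, Ne\v cas and R\r u\v zi\v cka \cite{mnr} reached $\gamma>\gamma_c=3d/(d+2)$ in the periodic case by estimating second derivatives. Diening, R\r u\v zi\v cka and Wolf \cite{drw} reached $\gamma>\gamma_0=2d/(d+2)$ by parabolic Lipschitz truncation; see also \cite{bds,lss}. Both methods use that the momentum is the velocity. For $p\neq2$, the time derivative acts on $v_p$ while the constraint acts on $v$, so the pressure contains a time derivative which is not harmonic in space.

We prove two results for all divergence free data in $L^p$. First (Theorem \ref{thm:main}), \eqref{eq:pNS} has a global weak solution satisfying the energy inequality in every open set if $\gamma>\gamma_c$. For $\gamma=p$ and $\Omega=\R^d$ we also obtain the endpoint, so that the condition $p\ge d$ becomes
\[
p\ge\sqrt d .
\]
This covers all $p\ge2$ for $d\le4$, and it includes shear-thinning exponents for $d=2,3$.

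Second (Theorem \ref{thm:all}), for all $\gamma>\gamma_0$ there is a global solution with viscous stress
\[
\nu\big(|Dv|^{\gamma-2}Dv+R\big),\qquad R=0\ \text{ a.e. on }\{v\neq0\},
\]
where $R$ is controlled by the defect in the energy inequality. This applies to $\gamma=p$ for every $p>1$ and $d\ge2$. One would like to have $R=0$ in this whole range. We do not prove that, and existence of weak solutions for $\gamma=p\in(1,\sqrt d)$, $p\ne2$, remains open.

There are two main tools. The first is a time-shift estimate for $Dv$, obtained from the relative energy with a test function frozen in time. It is related to the time-shift estimates for the velocity in \cite{al,ll}, and to the weighted higher order estimates in \cite{fgt,mnr}. The second replaces the parabolic Lipschitz truncation by the derivative of a functional built from a stopped square function. For such a truncation the chain rule in time is automatic. As in \cite{af,drw,fmp}, the truncation serves to separate concentrations from oscillations.

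Section \ref{sec:prel} defines weak solutions and collects some elementary facts. Section \ref{sec:reg} solves a regularized system. The two tools are developed in Sections \ref{sec:shift} and \ref{sec:local}. We identify the limit of the viscous stress in Section \ref{sec:chi} and prove the existence theorems in Section \ref{sec:exist}.

\section{Weak solutions and preliminaries}\label{sec:prel}

\subsection{Notation and the definition}

Let $d\ge2$ and $\gamma'=\gamma/(\gamma-1)$. We write $\langle\cdot,\cdot\rangle$ for the pairing in space and
\[
b(a)=|a|^{p-2}a,\qquad S(\xi)=|\xi|^{\gamma-2}\xi,\qquad [f]_h(t)=\frac1h\int_t^{t+h}f(s)\,ds .
\]
Let $\mathcal V$ be the set of divergence free fields in $C_c^\infty(\Omega;\R^d)$. Let $F_p$ be its closure in $L^p$, and $V$ its closure under $\|w\|_p+\|\nabla w\|_\gamma$. These fields are extended by zero to $\R^d$. For $\Omega=\R^d$, $F_p$ consists of all divergence free fields in $L^p$, and, if $\gamma=p$, $V$ consists of all those in $W^{1,p}$ \cite[Chap.~III]{galdi}.

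For $w\in V$ we have Korn's inequality $\|\nabla w\|_\gamma\le C\|Dw\|_\gamma$. If $\gamma>\gamma_0$, we also have the Gagliardo-Nirenberg inequality
\begin{gather}\label{eq:GN}
\|w\|_r\le C\|w\|_p^{1-\theta}\|\nabla w\|_\gamma^\theta,\qquad \frac1r=\frac1p-\theta\Big(\frac1p+\frac1d-\frac1\gamma\Big)>0,\quad 0\le\theta<1 .
\end{gather}
The value $r=p\gamma'$ is admissible exactly when $\gamma>\gamma_c$.

For $1<r<\infty$ we use the standard equivalence
\begin{gather}\label{eq:rho}
\rho_r(a,c):=\frac{r-1}{r}|a|^r-|a|^{r-2}a\cdot c+\frac1r|c|^r\ \simeq\ (|a|+|c|)^{r-2}|a-c|^2 .
\end{gather}
The relative energy is
\[
H(v|w):=\int\rho_p(v,w)\,dx=H(v)-\langle v_p,w\rangle+\frac1p\|w\|_p^p\ge0 .
\]
By \eqref{eq:rho} and H\"older's inequality, $\|v-w\|_p^{\max(p,2)}\le C H(v|w)$ on bounded subsets of $L^p$.

\begin{definition}\label{def:weak}
Let $v_0\in F_p$ and $R\in L^{\gamma'}(\Omega\times(0,\infty);\R^{d\times d})$. We call
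$v\in L^\infty(0,\infty;F_p)\cap L^\gamma_{loc}([0,\infty);V)$ a global solution of \eqref{eq:pNS} with residual stress $R$ if
\begin{gather}\label{eq:weak}
\int_0^\infty\Big(\langle v_p,\partial_t\varphi\rangle+\big\langle v\otimes v_p-\nu S(Dv)-\nu R,\nabla\varphi\big\rangle\Big)dt+\langle b(v_0),\varphi(0)\rangle=0
\end{gather}
for all divergence free $\varphi\in C_c^\infty(\Omega\times[0,\infty);\R^d)$. If $R=0$, we call $v$ a global weak solution.
\end{definition}

For $\gamma=p$ and $\Omega=\R^d$, a global weak solution is one in the sense of \cite{ll}. The continuity under time shifts required there holds for every element of $L^p(0,T;L^p)$.

\subsection{Two compactness facts}

\begin{lmm}\label{lmm:compact}
Let $v^n$ be bounded in $L^\infty(0,T;F_p)\cap L^\gamma(0,T;V)$. Suppose that, for each $w$ in a dense subset of $F_p$, the functions $t\mapsto\langle v_p^n(t),w\rangle$ with $n$ large are bounded in $W^{1,\gamma'}(0,T)$. Then a subsequence of $v^n$ converges a.e.\ in $\Omega\times(0,T)$.
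\end{lmm}

\begin{proof}
By the Arzel\`a-Ascoli theorem we may assume that, for a.e.\ $t$, $\langle v^n_p(t),w\rangle$ converges for all $w\in F_p$. Fix such a $t$, and consider a subsequence along which $\|\nabla v^n(t)\|_\gamma\le K$. By Rellich's theorem, a further subsequence converges a.e.\ and weakly in $L^p$ to some $u\in F_p$, and then $v_p^n(t)\rightharpoonup b(u)$ in $L^q$. Two such limits $u,\tilde u$ satisfy $\langle b(u)-b(\tilde u),u-\tilde u\rangle=0$, so they coincide. Hence
\[
1_{\{\|\nabla v^n(t)\|_\gamma\le K,\ \|\nabla v^k(t)\|_\gamma\le K\}}\int\min\{1,|v^n(t)-v^k(t)|\}e^{-|x|}dx\to0\quad\text{as }n,k\to\infty .
\]
The indicator vanishes only on a set of times of measure at most $CK^{-\gamma}$. Thus $v^n$ is locally Cauchy in measure.
\end{proof}

The next lemma is well known; compare \cite{fmp}.

\begin{lmm}\label{lmm:slow}
Let $f_k\ge0$ be bounded in $L^1$. Along a subsequence, there are $\lambda_k\to\infty$ such that
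\[
\lim_{\mu\to\infty}\limsup_{k\to\infty}\int_{\{f_k>\mu\}}\min\{f_k,\lambda_k\}=0 .
\]
\end{lmm}

\begin{proof}
Choose a subsequence for which $a_L=\lim_k\int\min\{f_k,L\}$ exists for all $L\in\mathbb N$. Then $a_L\uparrow a<\infty$. Choose $\lambda_k\to\infty$ with $\int\min\{f_k,\lambda_k\}\to a$. If $\lambda_k\ge2L$, then $\min\{f_k,\lambda_k\}1_{\{f_k>2L\}}\le2(\min\{f_k,\lambda_k\}-\min\{f_k,L\})$. So the upper limit for $\mu=2L$ is at most $2(a-a_L)$.
\end{proof}

\section{Regularization and uniform estimates}\label{sec:reg}

In this section, we truncate the convective term and solve the resulting system for all $p,\gamma>1$. Fix a smooth $\kappa:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $N\ge1$, set
\[
M_N(a)=\kappa(|a|/N)\,a\otimes b(a).
\]
With $C$ independent of $N$,
\begin{gather}\label{eq:MN}
|M_N(a)|\le|a|^p,\qquad |M_N(a)-M_N(c)|\le C(|a|+|c|)^{p-1}|a-c| .
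\end{gather}
Also $|M_N(a)|\le C_N|a|^{p/\gamma'}$, so $M_N:L^p\to L^{\gamma'}$ is bounded and continuous. For $w\in\mathcal V$ we have $M_N(w):\nabla w=w\cdot\nabla\int_0^{|w|}\kappa(s/N)s^{p-1}ds$. By density,
\begin{gather}\label{eq:cancel}
\langle M_N(w),\nabla w\rangle=0,\qquad w\in V.
\end{gather}

\begin{pro}\label{pro:reg}
Let $v_0\in F_p$. There is $v=v^N\in L^\infty(0,\infty;F_p)\cap L^\gamma_{loc}([0,\infty);V)$ such that, for all $t$ outside a null set and all $w\in V$,
\begin{gather}
\langle v_p(t)-b(v_0),w\rangle=\int_0^t\langle M_N(v)-\nu S(Dv),\nabla w\rangle\,ds,\label{eq:regeq}\\
H(v(t))+\nu\int_0^t\|Dv\|_\gamma^\gamma\,ds=H(v_0).\label{eq:regen}
\end{gather}
Moreover, $Dv$ is the strong limit, in every $L^\gamma(\Omega\times(0,T))$, of a subsequence of the $Du^n$, where $u^n$ are the Galerkin approximations defined below.
\end{pro}

\begin{proof}
Take finite dimensional spaces $X_1\subset X_2\subset\dots\subset\mathcal V$ whose union is dense in $V$, and $u_0^n\in X_n$ with $u_0^n\to v_0$ in $L^p$. We may assume $\|u_0^n\|_p\le\|v_0\|_p+1$. On $X_n$, the function $L(u)=\frac1p\|u\|_p^p$ is $C^1$, strictly convex and superlinear. Hence $L':X_n\to X_n'$ is a homeomorphism, the Legendre transform $L^*$ is $C^1$ with derivative $(L')^{-1}$, and $L^*(L'(u))=H(u)$. The Galerkin system
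\[
\frac d{dt}\langle b(u^n),w\rangle=\langle M_N(u^n)-\nu S(Du^n),\nabla w\rangle\quad(w\in X_n),\qquad u^n(0)=u_0^n,
\]
is an ODE for $L'(u^n)$ with continuous right hand side. Peano's theorem gives a solution with $u^n$ continuous. The chain rule for $L^*$ and \eqref{eq:cancel} give $\frac d{dt}H(u^n)=-\nu\|Du^n\|_\gamma^\gamma$, so the solution is global.

By Lemma \ref{lmm:compact} and a diagonal argument, a subsequence converges to some $v$ a.e.\ and weakly in the energy spaces, and $S(Du^n)\rightharpoonup\chi$ in $L^{\gamma'}$. The a.e.\ convergence identifies the weak limits of $b(u^n)$ and $M_N(u^n)$. Thus $v_p(t)=b(v_0)+\int_0^tf\,ds$ in $V'$ for a.e.\ $t$, where $\langle f,w\rangle=\langle M_N(v)-\nu\chi,\nabla w\rangle$ and $f\in L^{\gamma'}(0,T;V')$.

We now use finite differences, as in \cite{al,fllx}. The inequality $H(v(t+h)|v(t))\ge0$ reads
\[
H(v(t+h))-H(v(t))\ge\langle v_p(t+h)-v_p(t),v(t)\rangle=h\langle[f]_h(t),v(t)\rangle .
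\]
Divide by $h$, integrate over $(0,T)$ and let $h\to0$. Since $H(v(t)|v_0)\ge0$ and $\langle v_p(t),v_0\rangle\to\|v_0\|_p^p$ as $t\to0$ outside a null set, we have $\liminf_{h\to0}[H(v)]_h(0)\ge H(v_0)$. Using \eqref{eq:cancel}, we get for a.e.\ $T$
\begin{gather}\label{eq:chain}
H(v_0)-H(v(T))\le\nu\int_0^T\langle\chi,Dv\rangle\,dt .
\end{gather}
Let $\ell=\limsup_n\|Du^n\|_{L^\gamma(\Omega\times(0,T))}$. By the energy identity for $u^n$, Fatou's lemma and \eqref{eq:chain},
\[
\nu\ell^\gamma\le H(v_0)-H(v(T))\le\nu\ell^{\gamma-1}\|Dv\|_{L^\gamma(\Omega\times(0,T))}.
\]
Uniform convexity of $L^\gamma$ now gives $Du^n\to Dv$ strongly. Hence $\chi=S(Dv)$, and both inequalities above are equalities.
\end{proof}

Set $\Phi(w)=\frac\nu\gamma\|Dw\|_\gamma^\gamma$. Combining \eqref{eq:cancel}--\eqref{eq:regen} gives the relative energy identity for $v=v^N$. For $t<s$ outside a null set and all $\varphi\in V$,
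\begin{multline}\label{eq:rel}
H(v(s)|\varphi)+\int_t^s\Big(\Phi(v)-\Phi(\varphi)+\nu\int\rho_\gamma(Dv,D\varphi)\,dx\Big)ds'\\
=H(v(t)|\varphi)-\int_t^s\langle M_N(v)-M_N(\varphi),\nabla\varphi\rangle\,ds' .
\end{multline}
The same identity holds for $u^n$, for all $t<s$ and $\varphi\in X_n$.

\section{A time-shift estimate for the gradient}\label{sec:shift}

In this section, we show that $Dv^N$ does not oscillate in time, uniformly in $N$. We write $v=v^N$ and $\Phi(t)=\Phi(v(t))$. Constants may depend on $d,p,\gamma,\nu$ and $\|v_0\|_p$, but not on $N$. By \eqref{eq:regen}, $\int_0^\infty\Phi\,dt\le C$.

\subsection{The subcritical case}

\begin{lmm}\label{lmm:sub}
Let $\gamma>\gamma_c$. There is $\sigma>0$, and for each $K\ge1$ there are $\tau_K,C_K>0$, with the following property. For a.e.\ $t$ with $\Phi(t)<K$, we have $\Phi\le2K$ a.e.\ on $(t,t+\tau_K)$, and
\begin{gather}\label{eq:sub}
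\frac\nu h\int_t^{t+h}\!\!\int\rho_\gamma(Dv(s),Dv(t))\,dxds\le\Phi(t)-[\Phi]_h(t)+C_Kh^\sigma,\qquad0<h\le\tau_K .
\end{gather}
\end{lmm}

\begin{proof}
By the strong convergence in Proposition \ref{pro:reg}, it suffices to treat $v=u^n$, for which $\Phi$ is continuous.

Suppose first that $\Phi\le2K$ on $[t,t+h]$, with $h\le1$. By \eqref{eq:GN}, $\|v\|_{p\gamma'}\le C_K$ on this interval. Take $\varphi=v(t)$ in \eqref{eq:rel}. This gives $H(v(s)|v(t))\le C_Kh$ for $s\in[t,t+h]$, so $\|v(s)-v(t)\|_p\le C_Kh^{1/\max(p,2)}$. By \eqref{eq:MN} and \eqref{eq:GN},
\[
\|M_N(v(s))-M_N(v(t))\|_{\gamma'}\le C_K\|v(s)-v(t)\|_{p\gamma'}\le C_Kh^\sigma,\qquad\sigma=\frac{1-\theta}{\max(p,2)} .
\]
Inserting this in \eqref{eq:rel} gives the inequality in \eqref{eq:sub}. In particular,
\begin{gather}\label{eq:mean}
[\Phi]_h(t)\le\Phi(t)+C_Kh^\sigma .
\end{gather}

Next, suppose that $\Phi\le2K$ on $[t_0,t_1]$, with $t_1-t_0\le1$. Put $\psi(t)=\Phi(t)+C'(t_1-t)^\sigma$, where $C'\sigma/(1+\sigma)>C_K$. For $t\in[t_0,t_1)$, \eqref{eq:mean} shows that the mean of $\psi$ over $[t,t_1]$ is strictly less than $\psi(t)$. So the minimum of $\psi$ on $[t_0,t_1]$ is attained at $t_1$, and
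\[
\Phi(t_1)\le\Phi(t_0)+C'(t_1-t_0)^\sigma .
\]
Choose $\tau_K\le1$ with $C'\tau_K^\sigma<K$. If $\Phi(t_0)<K$, then $\Phi$ cannot reach $2K$ by the time $t_0+\tau_K$. Hence the first step applies for all $h\le\tau_K$.
\end{proof}

\subsection{The critical case}

Now let $\Omega=\R^d$ and $\gamma=p=\sqrt d$. Then $p<d$, and the Sobolev exponent of $W^{1,p}$ is $pq$. We freeze a Lipschitz truncation of $v(t)$ instead of $v(t)$ itself. The truncation is standard (compare \cite{af,bds}), and we recall it briefly.

Write $v(t)=\dv\Psi$, where $\Psi_{jl}=\Delta^{-1}(\partial_jv_l-\partial_lv_j)$. Let $G=G(\cdot,t)$ be the Hardy-Littlewood maximal function of $|\nabla^2\Psi|$, so that $\|G\|_p\le C\|\nabla v(t)\|_p$. For $x,y$ outside a null set \cite{bh},
\[
\frac{|\Psi(y)-\Psi(x)-(y-x)\cdot\nabla\Psi(x)|}{|x-y|^2}+\frac{|\nabla\Psi(y)-\nabla\Psi(x)|}{|x-y|}\le C(G(x)+G(y)).
\]
Whitney's extension \cite[Chap.~VI]{stein} gives an antisymmetric $\Psi_\lambda$ with $|\nabla^2\Psi_\lambda|\le C\lambda$ which agrees with $\Psi$ to first order a.e.\ on $\{G\le\lambda\}$. The field $\varphi=\dv\Psi_\lambda$ is divergence free, and
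\begin{gather}\label{eq:lip}
\varphi=v(t)\ \text{ a.e. on }\{G\le\lambda\},\qquad|\nabla\varphi|\le C\min\{G,\lambda\}.
\end{gather}
Since $\varphi-v(t)$ vanishes outside a set of finite measure, Sobolev's inequality gives $\varphi\in V$.

\begin{lmm}\label{lmm:crit}
Let $\Omega=\R^d$, $\gamma=p=\sqrt d$, $K\ge1$ and $0<h<1$. Set
\[
E_t=\{G\le h^{-2}\},\qquad\delta_h(t)=\int_{\{G>h^{-1/2}\}}\min\{G,h^{-2}\}^pdx .
\]
For a.e.\ $t$ with $\Phi(t)<K$ and $[\Phi]_h(t)\le K^2$, we have $|\R^d\setminus E_t|\le C_Kh^{2p}$ and
\[
\frac\nu h\int_t^{t+h}\!\!\int_{E_t}\rho_p(Dv(s),Dv(t))\,dxds\le\Phi(t)-[\Phi]_h(t)+C_K\big(h^{1/4}+\delta_h(t)^{1/p}\big).
\]
\end{lmm}

\begin{proof}
The first claim is Chebyshev's inequality. Take $\varphi$ as in \eqref{eq:lip} with $\lambda=h^{-2}$. Then $\|\varphi\|_{pq}+\|\nabla\varphi\|_p+\delta_h(t)\le C_K$ and $\Phi(\varphi)\le\Phi(t)+C\delta_h(t)$. Also
\[
H(v(t)|\varphi)\le C\int_{\R^d\setminus E_t}(|v(t)|^p+|\varphi|^p)\,dx\le C_K|\R^d\setminus E_t|^{1/p}\le C_Kh^2 .
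\]
Put $m(s)=\||v(s)|+|\varphi|\|_{pq}^p$. Then $[m]_h(t)\le C_K$ and $\|M_N(v(s))-M_N(\varphi)\|_q\le Cm(s)$. So \eqref{eq:rel} gives $H(v(s)|\varphi)\le C_Kh$ for a.e.\ $s\in(t,t+h)$.

We split the last term of \eqref{eq:rel}. On $\{G>h^{-1/2}\}$ we use H\"older's inequality. On the complement we use $|\nabla\varphi|\le Ch^{-1/2}$ and the bound
\[
|M_N(v)-M_N(\varphi)|\le C(|v|+|\varphi|)^{p/2}\rho_p(v,\varphi)^{1/2},
\]
which follows from \eqref{eq:rho} and \eqref{eq:MN}. This yields
\[
|\langle M_N(v(s))-M_N(\varphi),\nabla\varphi\rangle|\le Cm(s)\delta_h(t)^{1/p}+C\Big(H(v(s)|\varphi)\,h^{-1/2}m(s)\|\nabla\varphi\|_p\Big)^{1/2}.
\]
The mean of the right hand side over $(t,t+h)$ is at most $C_K(\delta_h(t)^{1/p}+h^{1/4})$. Insert these bounds in \eqref{eq:rel}, and recall that $D\varphi=Dv(t)$ a.e.\ on $E_t$.
\end{proof}

\subsection{The estimate}

\begin{pro}\label{pro:shift}
Suppose that $\gamma>\gamma_c$, or that $\Omega=\R^d$ and $\gamma=p=\sqrt d$. Along a subsequence of $N\to\infty$, for every ball $B$ and every $T>0$,
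\[
\lim_{h\to0}\limsup_{N\to\infty}\int_0^T\frac1h\int_t^{t+h}\!\!\int_B\min\{1,|Dv^N(s)-Dv^N(t)|\}\,dxdsdt=0 .
\]
\end{pro}

\begin{proof}
In the critical case, apply Lemma \ref{lmm:slow} to the functions $G^p$ on $\R^d\times(0,\infty)$. Along a subsequence, $\lim_{h\to0}\limsup_N\int_0^\infty\delta_h\,dt=0$. In the subcritical case, put $E_t=\R^d$.

Let $\mathcal T=\{t\in(0,T):\Phi(t)<K,\ [\Phi]_h(t)\le K^2\}$, so that $|(0,T)\setminus\mathcal T|\le C/K$. Let $g=\min\{\Phi,K\}$. On $\mathcal T$ we have $\Phi-[\Phi]_h\le g-[g]_h$. On $\{\Phi\ge K\}$ we have $g-[g]_h\ge0$. The remaining times have measure at most $C/K^2$, and there $g-[g]_h\ge-K$. Since $\int_0^T(g-[g]_h)\,dt\le Kh$, we find
\[
\int_{\mathcal T}(\Phi-[\Phi]_h)\,dt\le Kh+C/K .
\]
By Lemma \ref{lmm:sub} or Lemma \ref{lmm:crit},
\[
\limsup_{h\to0}\limsup_{N\to\infty}\int_{\mathcal T}\frac1h\int_t^{t+h}\!\!\int_{E_t}\rho_\gamma(Dv(s),Dv(t))\,dxdsdt\le C/K .
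\]
By \eqref{eq:rho}, $\min\{1,|a-c|\}\le\e+1_{\{|c|>1/\e\}}+C_\e\rho_\gamma(a,c)$. The set $\{|Dv|>1/\e\}$ has space-time measure at most $C\e^\gamma$. Letting $K\to\infty$ and then $\e\to0$ finishes the proof.
\end{proof}

\section{A local compactness criterion}\label{sec:local}

In this section, we construct divergence free test functions for systems whose momentum is approximately linear in the velocity. Let $B_r$ be the ball of radius $r$ about $0$ and $Q_r=B_r\times(-r^2,r^2)$. We regard $B_2$ as a subset of $\T^d=(\R/2\pi\mathbb Z)^d$. Fix $\eta\in C_c^\infty(B_2;[0,1])$ with $\eta=1$ on $B_1$, an exponent $1<\alpha<\min(\gamma,\gamma')$, and a symmetric positive definite matrix $A$.

\subsection{Square functions and localization}

Let $P_i$, $i\ge0$, be the Fourier multipliers on $\T^d$ with symbols $\psi(2^{-i}\xi)$. Here $\psi\in C_c^\infty(\{\frac12<|\xi|<2\})$ is real and radial, and $\sum_{i\ge0}\psi(2^{-i}\xi)^2=1$ for $|\xi|\ge1$. Set
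\[
\G_jf=\Big(\sum_{i\le j}4^i|P_if|^2\Big)^{1/2},\qquad\G f=\sup_j\G_jf .
\]
For $1<r<\infty$, the Littlewood-Paley inequalities \cite[Chap.~IV]{stein}, in their periodic form, state that
\begin{gather}\label{eq:LP}
\|\G f\|_r\le C\|\nabla f\|_r,\qquad\Big\|\sum_iP_ig_i\Big\|_{W^{1,r}}\le C\Big\|\Big(\sum_i4^i|g_i|^2\Big)^{1/2}\Big\|_r .
\end{gather}
We also use that a multiplier which is smooth off the origin and homogeneous of degree $0$ (respectively $-1$) maps $L^r$ to $L^r$ (respectively to $W^{1,r}$). All multipliers are set to zero at $\xi=0$.

The matrix
\[
\Pi(\xi)=A^{-1}-\frac{A^{-1}\xi\otimes A^{-1}\xi}{\xi\cdot A^{-1}\xi}
\]
is symmetric and nonnegative, with kernel $\R\xi$. So $\Gamma=\Pi^{1/2}$ is a smooth self-adjoint multiplier of degree $0$ with divergence free range. Define
\[
(\mathcal Kw)_{jl}=\Delta^{-1}\big(\partial_j(\Gamma w)_l-\partial_l(\Gamma w)_j\big),\qquad
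\Lambda w=\dv(\eta\,\mathcal Kw)=\eta\,\Gamma w+\nabla\eta\cdot\mathcal Kw .
\]
The field $\Lambda w$ is divergence free and compactly supported in $B_2$. The operator $\Lambda$ is bounded on $L^r$ and on $W^{1,r}$, and its adjoint is
\begin{gather}\label{eq:adj}
\Lambda^*U=\Gamma(\eta U)+\mathcal K^*(\nabla\eta\otimes U).
\end{gather}
Let $\zeta$ be divergence free in $B_2$. Up to a constant, $\Gamma^2A(\eta\zeta)-\eta\zeta$ is a multiplier of degree $-1$ applied to $\dv(\eta\zeta)=\nabla\eta\cdot\zeta$. Since $\mathcal K$ also has degree $-1$,
\begin{gather}\label{eq:LL}
\|\Lambda\Lambda^*A\zeta-\eta^2\zeta\|_{W^{1,\gamma}}\le C\|\zeta\|_{L^\gamma(B_2)} .
\end{gather}

\subsection{The truncated energy}

Given $\lambda>0$, take $\Theta\in C^1[0,\infty)$ with $\Theta(0)=0$ and $\Theta'$ nonincreasing, such that $\Theta'=1$ on $[0,\lambda^2/4]$ and $\Theta'=0$ on $[\lambda^2,\infty)$. For $J\in\mathbb N$, define
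\[
\mathcal E(z)=\frac38\sum_{j\ge0}4^{-j}\int_{\T^d}\Theta\big((\G_{\min(j,J)}z)^2\big)\,dx .
\]
This is a $C^1$ function of finitely many Fourier coefficients of $z$. Its $L^2$ gradient is
\begin{gather}\label{eq:grad}
\mathcal E'(z)=\sum_{i\le J}P_i(\theta_iP_iz),\qquad
\theta_i=\frac34\sum_{j\ge i}4^{i-j}\,\Theta'\big((\G_{\min(j,J)}z)^2\big).
\end{gather}
The weights $\frac344^{i-j}$ sum to $1$. Thus $0\le\theta_i\le1$, and $\theta_i=0$ where $\G_iz\ge\lambda$. It follows that
\begin{gather}\label{eq:theta}
\Big(\sum_{i\le J}4^i|\theta_iP_iz|^2\Big)^{1/2}\le\min\{\G z,\lambda\},\qquad\theta_i=1\ \text{ on }\{\G z\le\lambda/2\}.
\end{gather}
Finally, $\Theta(s^2)\le\lambda s$ and $\|\G_jz\|_1\le C2^j\|z\|_1$, so
\begin{gather}\label{eq:Ebound}
0\le\mathcal E(z)\le C\lambda\|z\|_1 .
\end{gather}

\begin{pro}\label{pro:local}
Suppose that the following hold on $Q_2$.
\begin{itemize}
\item[(a)] $\dv\zeta_k=0$, $\zeta_k\to0$ in $L^\gamma$, $\nabla\zeta_k$ is bounded in $L^\gamma$, $Y_k$ is bounded in $L^{\gamma'}$, and $Y_k:\nabla\zeta_k\ge0$.
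\item[(b)] $\partial_tU_k=\dv(Y_k+Z_k)+f_k$ against divergence free test functions, where $U_k\to0$, $f_k\to0$ and $Z_k\to Z$ in $L^\alpha$, and $Z\in L^{\gamma'}$.
\item[(c)] $\G\,\Gamma\big(\eta(U_k-A\zeta_k)\big)\to0$ in measure on $\T^d\times(-4,4)$.
\end{itemize}
Then $Y_k:\nabla\zeta_k\to0$ in measure on $Q_1$.
\end{pro}

\begin{proof}
It suffices to prove the claim along a subsequence. All norms are taken in space and time. Put $z_k=\Lambda^*U_k$ and $y_k=\Lambda^*A\zeta_k$. By \eqref{eq:LP} and \eqref{eq:adj}, $\G y_k$ is bounded in $L^\gamma$ and $\G(z_k-y_k)\to0$ in measure. Using Lemma \ref{lmm:slow}, choose $\lambda_k\to\infty$ so slowly that $\min\{\G y_k,\lambda_k\}^\gamma$ is equi-integrable and
\[
\|\min\{\G(z_k-y_k),\lambda_k\}\|_\gamma+\lambda_k\big(\|U_k\|_\alpha+\|f_k\|_\alpha+\|Z_k-Z\|_\alpha\big)\to0 .
\]
Then $\min\{\G z_k,\lambda_k\}^\gamma$ is equi-integrable as well. Choose $J_k$ so that $\sum_{i>J_k}P_i^2y_k\to0$ in $L^\gamma_tW^{1,\gamma}_x$. Let $\mathcal E_k$ be the functional with parameters $\lambda_k,J_k$, and set
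\[
\varphi_k(t)=\Lambda\,\mathcal E_k'(z_k(t)).
\]

By \eqref{eq:LP} and \eqref{eq:theta}, $\|\varphi_k\|_r+\|\nabla\varphi_k\|_r\le C_r\lambda_k$ for $1<r<\infty$. Moreover, $\nabla\varphi_k$ is the image of $g_k=(2^i\theta_iP_iz_k)_{i\le J_k}$ under a fixed linear operator which is bounded from $L^r(\ell^2)$ to $L^r$ for $r=\gamma$ and $r=2\gamma$. Splitting $g_k$ at a large level of $|g_k|_{\ell^2}$ shows that $|\nabla\varphi_k|^\gamma$ is bounded in $L^1$ and equi-integrable.

Since $y_k$ has mean zero,
\[
\mathcal E_k'(z_k)-y_k=\sum_{i\le J_k}P_i(\theta_iP_iz_k-P_iy_k)-\sum_{i>J_k}P_i^2y_k .
\]
By \eqref{eq:theta}, the function $(\sum_{i\le J_k}4^i|\theta_iP_iz_k-P_iy_k|^2)^{1/2}$ is bounded in $L^\gamma$. It is at most $\G(z_k-y_k)$ outside the set $\{\G z_k>\lambda_k/2\}$, whose measure tends to zero. Hence it tends to zero in $L^\alpha$. By \eqref{eq:LP} and \eqref{eq:LL},
\begin{gather}\label{eq:close}
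\nabla\varphi_k-\eta^2\nabla\zeta_k\to0\quad\text{in }L^\alpha .
\end{gather}
In particular, $\nabla\varphi_k\rightharpoonup0$ in $L^\gamma$.

For a trigonometric polynomial $w$, the field $\Lambda w$ may be used as a test function in (b). So the Fourier coefficients of $z_k$ are absolutely continuous in time, and the finite dimensional chain rule gives
\[
\frac d{dt}\mathcal E_k(z_k)=-\langle Y_k+Z_k,\nabla\varphi_k\rangle+\langle f_k,\varphi_k\rangle .
\]
Multiply by $\phi\in C_c^\infty((-4,4);[0,1])$ with $\phi=1$ on $(-1,1)$, and integrate. By \eqref{eq:Ebound} and the choice of $\lambda_k$, the terms containing $\mathcal E_k$, $f_k$ and $Z_k-Z$ tend to zero. The term containing $Z$ tends to zero by weak convergence. Therefore $\int\phi\langle Y_k,\nabla\varphi_k\rangle dt\to0$.

By \eqref{eq:close}, there are $\e_k\to0$ and sets $O_k\subset Q_2$ with $|O_k|\to0$, outside which $|\nabla\varphi_k-\eta^2\nabla\zeta_k|\le\e_k$. Then
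\[
0\le\int_{Q_2\setminus O_k}\phi\eta^2\,Y_k:\nabla\zeta_k\le\int\phi\langle Y_k,\nabla\varphi_k\rangle dt+\|Y_k\|_{\gamma'}\big(C\e_k+\|\nabla\varphi_k\|_{L^\gamma(O_k)}\big).
\]
The right hand side tends to zero by equi-integrability.
\end{proof}

\subsection{Linearizing the momentum}

The next lemma will verify condition (c). It does not require $v_p$ to be weakly differentiable, which is not known when $p<2$.

\begin{lmm}\label{lmm:lin}
Let $\gamma>\gamma_0$ and $a\ne0$. Let $A=b'(a)=|a|^{p-2}(I+(p-2)a\otimes a/|a|^2)$ and $g(c)=b(c)-Ac$. Suppose that $a_k\to a$ in $\R^d$, that $r_k\to0+$, and that $w_k$ is bounded in $W^{1,\gamma}(B_2)$. Then $e_k=r_k^{-1}\big(g(a_k+r_kw_k)-g(a_k)\big)$ satisfies $\G\,\Gamma(\eta e_k)\to0$ in measure on $\T^d$.
\end{lmm}

\begin{proof}
Let $\tilde w_k$ be the projection of the values of $w_k$ onto the closed ball of radius $r_k^{-1/2}$. Define $\tilde e_k$ like $e_k$, with $\tilde w_k$ in place of $w_k$. Since $g$ is $C^1$ near $a$ and $g'(a)=0$, we have $\tilde e_k\to0$ in $W^{1,\gamma}(B_2)$. So $\G\,\Gamma(\eta\tilde e_k)\to0$ in $L^\gamma$.

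Take $\tilde\eta\in C_c^\infty(B_2;[0,1])$ equal to $1$ on the support of $\eta$, and put
\[
\beta_k=\tilde\eta\,|w_k-\tilde w_k|=\tilde\eta\,(|w_k|-r_k^{-1/2})_+ .
\]
Then $\beta_k$ is bounded in $W^{1,\gamma}(\R^d)$ and $|\{\beta_k>0\}|\to0$. Hence $\|\nabla\beta_k\|_\alpha\to0$. For large $k$, $|a_k+r_k\tilde w_k|$ is comparable to $|a|$. The inequality $|b(c)-b(c')|\le C(|c|+|c'|)^{p-2}|c-c'|$ therefore gives
\[
\eta|e_k-\tilde e_k|\le C\beta_k+Cr_k^{p-2}\beta_k^{p-1},
\]
where the last term is omitted if $p\le2$, here and below. The kernel of $P_i\Gamma$ is the periodization of $2^{id}\mathsf k(2^ix)$ for a Schwartz function $\mathsf k$. Summing over $i$, we get for $x\in[-\pi,\pi]^d$
\[
\G\,\Gamma\big(\eta(e_k-\tilde e_k)\big)(x)\le C\int\frac{\beta_k(y)}{|x-y|^{d+1}}dy+Cr_k^{p-2}\int\frac{\beta_k(y)^{p-1}}{|x-y|^{d+1}}dy=:CI_k+Cr_k^{p-2}I_k' .
\]
It suffices to estimate $I_k$ and $I_k'$ on $\{\beta_k=0\}$.

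On this set, the formula for the Poisson kernel shows that $t^{-1}(e^{-t\sqrt{-\Delta}}\beta_k-\beta_k)$ increases to a fixed positive multiple of $I_k$ as $t\downarrow0$. Hence
\[
\|I_k\|_{L^\alpha(\{\beta_k=0\})}\le C\|\sqrt{-\Delta}\,\beta_k\|_\alpha\le C\|\nabla\beta_k\|_\alpha\to0 .
\]
Now let $p>2$, and let $m_k$ be the maximal function of $|\nabla\beta_k|^\gamma$. Since $\gamma>\gamma_0$, the Sobolev-Poincar\'e inequality holds from $W^{1,\gamma}$ to $L^{p-1}$. At a Lebesgue point $x$ with $\beta_k(x)=0$, telescoping over dyadic balls gives
\[
\varrho^{-d}\int_{|y-x|<\varrho}\beta_k^{p-1}dy\le C\varrho^{p-1}m_k(x)^{(p-1)/\gamma} .
\]
The sum of $\varrho^{p-2}$ over bounded dyadic $\varrho$ converges, so $I_k'(x)\le Cm_k(x)^{(p-1)/\gamma}$. By the weak type $(1,1)$ inequality, $m_k$ is bounded in measure. As $r_k^{p-2}\to0$, the claim follows.
\end{proof}

\section{Identifying the viscous stress}\label{sec:chi}

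In this section, we assume $\gamma>\gamma_0$ and remove the regularization. By \eqref{eq:regen} and \eqref{eq:GN} with $\theta=d/(d+p)$, the $v^N$ are bounded in $L^{r_0}(\Omega\times(0,\infty))$, where
\[
r_0=\frac{\gamma(d+p)}d>\max(p,\gamma).
\]
Fix $1<\alpha<\min(\gamma,\gamma',r_0/p)$. By \eqref{eq:MN} and \eqref{eq:regeq}, Lemma \ref{lmm:compact} applies with $w\in\mathcal V$. We obtain a subsequence $v^n=v^{N_n}$, chosen within that of Proposition \ref{pro:shift} when the latter applies, and a limit $v$ in the class of Definition \ref{def:weak}, such that
\begin{gather}\label{eq:conv}
\begin{split}
&v^n\to v\ \text{ a.e. and in }L^\gamma_{loc},\qquad v_p^n\to v_p,\quad M_{N_n}(v^n)\to v\otimes v_p\ \text{ in }L^\alpha_{loc},\\
&\nabla v^n\rightharpoonup\nabla v\ \text{ in }L^\gamma,\qquad S(Dv^n)\rightharpoonup\chi\ \text{ in }L^{\gamma'} .
\end{split}
\end{gather}
Here ``$loc$'' refers to bounded subsets of $\Omega\times(0,\infty)$. Thus \eqref{eq:weak} holds with $R=\chi-S(Dv)$. Against divergence free test functions,
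\begin{gather}\label{eq:diff}
\partial_t(v_p^n-v_p)=\dv(Y^n+Z^n),
\end{gather}
where
\[
Y^n=\nu\big(S(Dv^n)-S(Dv)\big),\qquad Z^n=-\nu R+v\otimes v_p-M_{N_n}(v^n)\to-\nu R\ \text{ in }L^\alpha_{loc}.
\]
By monotonicity, $Y^n:\nabla(v^n-v)\ge0$. Suppose this quantity tends to zero locally in measure on some set. By strict monotonicity, $Dv^n\to Dv$ a.e.\ on that set along a subsequence. Hence $R=0$ there.

\begin{pro}\label{pro:off}
If $\gamma>\gamma_0$, then $R=0$ a.e.\ on $\{v\ne0\}$.
\end{pro}

\begin{proof}
Pass to a subsequence along which $\min\{1,Y^n:\nabla(v^n-v)\}$ converges weakly-$*$ in $L^\infty$ to a function $\omega$, and $|\nabla v^n|^\gamma+|\nabla v|^\gamma$ converges weakly-$*$ to a Radon measure. It suffices to show that $\omega=0$ a.e.\ on $\{v\neq0\}$.

With respect to parabolic cylinders, almost every $(x_0,t_0)$ is a Lebesgue point of $\omega$, $v$ and $R$ (the last in $L^{\gamma'}$) at which this measure has finite upper density. Fix such a point with $a=v(x_0,t_0)\neq0$, and let $A$ and $g$ be as in Lemma \ref{lmm:lin}. Take $r_k\to0$, and write $f^{(k)}(y,s)=f(x_0+r_ky,t_0+r_k^2s)$. Set
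\begin{gather*}
c_k=(v^{n_k})^{(k)},\qquad c_k'=v^{(k)},\qquad\zeta_k=\frac{c_k-c_k'}{r_k},\qquad U_k=\frac{b(c_k)-b(c_k')}{r_k},\\
Y_k=(Y^{n_k})^{(k)},\qquad Z_k=(Z^{n_k})^{(k)} .
\end{gather*}
Let $n_k$ grow sufficiently fast. By \eqref{eq:conv} and \eqref{eq:diff}, conditions (a) and (b) of Proposition \ref{pro:local} hold with $f_k=0$ and $Z=-\nu R(x_0,t_0)$. Moreover,
\[
c_k,c_k'\to a\ \text{ in }L^1(Q_2),\qquad\|\nabla c_k\|_{L^\gamma(Q_2)}+\|\nabla c_k'\|_{L^\gamma(Q_2)}\le Cr_k,
\]
and the mean of $\min\{1,Y_k:\nabla\zeta_k\}$ over $Q_1$ tends to $\omega(x_0,t_0)$.

To check (c), let $a_k(s)$ and $a_k'(s)$ be the means of $c_k(s)$ and $c_k'(s)$ over $B_2$. Then
\[
U_k-A\zeta_k=\frac{g(c_k)-g(a_k)}{r_k}-\frac{g(c_k')-g(a_k')}{r_k}+\frac{g(a_k)-g(a_k')}{r_k}.
\]
Along a subsequence, for a.e.\ $s$, we have $a_k(s),a_k'(s)\to a$ and $\zeta_k(s)\to0$ in $L^1(B_2)$. So the third term, which is constant in $y$, tends to zero. By Poincar\'e's inequality, Lemma \ref{lmm:lin} applies to the first two terms along those $k$ for which $\|\nabla c_k(s)\|_\gamma+\|\nabla c_k'(s)\|_\gamma\le Kr_k$. For each $k$, this bound fails only on a set of times of measure at most $CK^{-\gamma}$. Dominated convergence in $s$, followed by $K\to\infty$, gives (c). Proposition \ref{pro:local} now yields $\omega(x_0,t_0)=0$.
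\end{proof}

\begin{pro}\label{pro:everywhere}
Suppose that $\gamma>\gamma_c$, or that $\Omega=\R^d$ and $\gamma=p=\sqrt d$. Then $R=0$ a.e.
\end{pro}

\begin{proof}
The claim is local. After a translation and a fixed parabolic rescaling, we may assume that \eqref{eq:conv} and \eqref{eq:diff} hold on $Q_3$, and it suffices to prove the claim on $Q_1$. Recall that $Dv^n$ is bounded in $L^\gamma$, that $S(Dv^n)$ is bounded in $L^{\gamma'}$, and that $S$ is uniformly continuous on bounded sets. Hence Proposition \ref{pro:shift} implies
\[
\lim_{h\to0}\limsup_{n\to\infty}\Big(\|[Dv^n]_h-Dv^n\|_{L^\alpha(Q_2)}+\|[S(Dv^n)]_h-S(Dv^n)\|_{L^\alpha(Q_2)}\Big)=0 .
\]
Choose $h_n\to0$ so slowly that both norms tend to zero with $h=h_n$, and also
\[
h_n^{-1}\big(\|v^n-v\|_{L^\alpha(Q_3)}+\|v_p^n-v_p\|_{L^\alpha(Q_3)}\big)\to0 .
\]
Put $A=I$, $\zeta_n=v^n-v$ and $U_n=[\zeta_n]_{h_n}$. Averaging \eqref{eq:diff} in time gives $\partial_tU_n=\dv(Y^n+Z_n)+f_n$, where, in $L^\alpha(Q_2)$,
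\[
Z_n=[Y^n]_{h_n}-Y^n+[Z^n]_{h_n}\to-\nu R,\qquad f_n=\partial_t\big[\zeta_n-(v_p^n-v_p)\big]_{h_n}\to0 .
\]
So (a) and (b) of Proposition \ref{pro:local} hold. By \eqref{eq:LP} and Korn's inequality,
\[
\|\G\,\Gamma(\eta(U_n-\zeta_n))\|_\alpha\le C\|D(\eta(U_n-\zeta_n))\|_\alpha\to0,
\]
which is (c). Hence $Y^n:\nabla(v^n-v)\to0$ in measure on $Q_1$.
\end{proof}

\section{Existence of global weak solutions}\label{sec:exist}

We can now state and prove the two theorems. In both, $d\ge2$, $1<p,\gamma<\infty$, $\nu>0$, and $D$ is the full or the symmetric gradient.

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^d$ be open and $v_0\in F_p$. Assume either
\begin{itemize}
\item[(i)] $\gamma>d(p+1)/(d+p)$, or
\item[(ii)] $\Omega=\R^d$ and $\gamma=p=\sqrt d$.
\end{itemize}
Then \eqref{eq:pNS} has a global weak solution which satisfies
\[
H(v(t))+\nu\int_0^t\|Dv\|_\gamma^\gamma\,ds\le H(v_0)\quad\text{for a.e. }t>0 .
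\]
In particular, for $\gamma=p\ge\sqrt d$, every divergence free $v_0\in L^p(\R^d)$ gives rise to a global weak solution in $\R^d$. In case (i), there is also an open set $\mathcal O\subset(0,\infty)$ of full measure such that $v\in L^\infty_{loc}(\mathcal O;V)$.
\end{thm}

\begin{proof}
Take $v$ from \eqref{eq:conv}. It satisfies \eqref{eq:weak}, and $R=0$ by Proposition \ref{pro:everywhere}. The energy inequality follows from \eqref{eq:regen}, Fatou's lemma and weak lower semicontinuity. For $\gamma=p$, condition (i) reads $p^2>d$.

In case (i), Fatou's lemma gives $\liminf_n\Phi(v^n(t))<\infty$ for a.e.\ $t$. For almost every such $t$, Lemma \ref{lmm:sub} bounds a subsequence of $v^n$ in $L^\infty(t,t+\tau;V)$ for some $\tau>0$. The same bound holds for $v$. Let $\mathcal O$ be the union of these open intervals. Any such $t$ outside $\mathcal O$ is the left endpoint of a component of $\mathcal O$, and there are only countably many components. So $\mathcal O$ has full measure.
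\end{proof}

\begin{thm}\label{thm:all}
Let $\Omega\subset\R^d$ be open, $v_0\in F_p$ and $\gamma>dp/(d+p)$; the choice $\gamma=p$ is allowed for all $p>1$ and $d\ge2$. Then \eqref{eq:pNS} has a global solution $v$ with residual stress $R$ such that $R=0$ a.e.\ on $\{v\ne0\}$ and
\[
H(v(t))+\nu\int_0^t\big(\|Dv\|_\gamma^\gamma+\|R\|_{\gamma'}^{\gamma'}\big)ds\le H(v_0)\quad\text{for a.e. }t>0 .
\]
In particular, $v$ is a global weak solution if $\{v=0\}$ is a null set, or if $v$ satisfies the energy equality. It is also a global weak solution if $\gamma=2$ or $p=2$.
\end{thm}

\begin{proof}
Take $v$ and $R$ from Section \ref{sec:chi}, and apply Proposition \ref{pro:off}. Since $|S(Dv^n)|^{\gamma'}=|Dv^n|^\gamma$, \eqref{eq:regen} and lower semicontinuity give
\[
H(v(t))+\nu\int_0^t\|\chi\|_{\gamma'}^{\gamma'}ds\le H(v_0).
\]
As $Dv=0$ a.e.\ on $\{v=0\}$, we have $|\chi|^{\gamma'}=|Dv|^\gamma+|R|^{\gamma'}$. If $\gamma=2$, then $S$ is linear and $R=0$. If $p=2$, then $U_k=\zeta_k$ in the proof of Proposition \ref{pro:off}. Condition (c) then holds with $A=I$ also at points where $v=0$.
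\end{proof}

\begin{rmk}
For $p=2$, Theorem \ref{thm:all} recovers the existence range of \cite{drw}. For $p\ne2$, the proof of Proposition \ref{pro:off} fails at points where $v=0$, because $b'(0)$ is zero or undefined. The time-shift estimate of Section \ref{sec:shift} handles these points, but it needs the convective term to lie in $V'$ at almost every time, and the energy bounds do not ensure this below $\gamma_c$. For $\gamma=p<\sqrt d$, the only step missing from a full existence theorem is therefore to show that $R$ vanishes on the stagnation set $\{v=0\}$.
\end{rmk}

\end{document}
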